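# Hyperbolic Evolution Models as Exact Solutions and Attractors in $f(Q,\mathcal L_m)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hyperbolic scale factors have been used as an ansatz in the theory $f=-Q/2+\alpha Q^\mu\mathcal L_m+\beta$, with the fluid adjusted to fit them. Here they are derived from the field equations. On both non-coincident flat connections, a conserved fluid with $p=w\rho$ gives the exact solutions $a\propto\sinh^{1/n}(\eta t)$ and $a\propto\cosh^{1/n}(\eta t)$, where $n=3(1+w)/[2(1-\mu)]$. The fluid obeys all four energy conditions, including the strong one. Both families attract an open set of homogeneous solutions, at explicit rates. We then remove the symmetry assumption. On any compact region of a globally hyperbolic spacetime with non-compact orientable Cauchy surface, every smooth function is shown to be the non-metricity scalar of a flat torsion-free connection. The sector with constant $f_Q$ therefore reproduces every smooth solution of an effective Einstein–Euler system on such regions. Linear perturbations of the sine model on the second connection have squared sound speed $2n/3-1$. For $3/2\le n<2$ this model is nonlinearly future stable within the constant-$f_Q$ sector.

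## I. Introduction

Supernova observations show that the cosmic expansion is accelerating [1]. A cosmological constant describes this well, but its value is unexplained [2], which has encouraged the study of modified gravity. One approach uses a flat torsion-free connection and builds the action from the non-metricity scalar $Q$ [3]. Harko et al. coupled $Q$ to the matter Lagrangian [4], and Hazarika et al. formulated the general $f(Q,\mathcal L_m)$ theory [5].

Kshirsagar, Kadam and Goswami [6] studied $f=-Q/2+\alpha Q^\mu\mathcal L_m+\beta$ with $Q=6H^2$. They assumed $a=\gamma\cosh\gamma t$ or $a=\sinh^{1/n}\eta t$ and computed the fluid needed to support it. For selected parameters they reported quintessence behaviour and a violation of the strong energy condition. Related work treats prescribed bounces [7], observational fits and structure growth [8]. Shiravand et al. [9] showed that separable Lagrangians linear in $Q$ reduce to general relativity (GR) with modified matter, and found ghosts in some coupled inflationary models.

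The relation $Q=6H^2$ holds for only one of the three connections compatible with flat Friedmann–Lemaître–Robertson–Walker (FLRW) symmetry [10, 11]. The closest antecedent of our method is due to D'Ambrosio et al. They used the connection to make $Q$ constant in $f(Q)$ gravity, and so recovered cosmological and spherically symmetric solutions of GR [11, 12]. Exact solutions and stability for the other connections are studied in [13–15], a matter-coupled model is fitted to data in [16], and the freedom in the affine coordinates is discussed in [17]. Gomes et al. [18] showed that flat $f(Q)$ cosmologies have ghosts or strongly coupled modes.

We improve on [6] by proving that the hyperbolic laws are exact, attracting solutions with ordinary matter, with $n$ fixed by the Lagrangian and the fluid. We also extend the construction of [11, 12] to matter couplings and to spacetimes without symmetry. This requires solving a nonlinear partial differential equation for the connection. We know of no earlier existence theorem for it on arbitrary compact regions.

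Section II gives the theory and the results without symmetry. Section III gives the Friedmann equations. Section IV treats the two models and their stability, and Section V the energy conditions. Section VI summarizes the results and their limits. The existence theorem is proved in the Appendix.

## II. Overview of $f(Q,\mathcal L_m)$ Theory

We use $8\pi G=c=1$ and signature $(-+++)$. Let $Y$ be a flat torsion-free connection, and let $\Gamma$ be the Levi-Civita connection, with derivative $D$ and scalar curvature $R$. In terms of the disformation $L=Y-\Gamma$,

$$Q=g^{\nu\sigma}\left(L^\lambda{}_{\lambda\tau}L^\tau{}_{\nu\sigma}-L^\lambda{}_{\nu\tau}L^\tau{}_{\sigma\lambda}\right).\tag{1}$$

Contracting the vanishing Ricci tensor of $Y$ gives

$$Q=-R-\operatorname{div}V,\qquad V^\lambda=g^{\nu\sigma}L^\lambda{}_{\nu\sigma}-g^{\lambda\nu}L^\sigma{}_{\sigma\nu}.\tag{2}$$

The field equations used in [5, 6] come from $S=\int\sqrt{-g}\,f(Q,\mathcal L_m)\,d^4x$. We take the variational fluid Lagrangian $\mathcal L_m=-\rho$, where $\rho$ is a function of a conserved particle density [19]. With $F=-2f_Q$, an arbitrary variation is

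$$\delta S=\int\left[-\tfrac12F\,\delta(\sqrt{-g}\,Q)-(Qf_Q-f)\,\delta\sqrt{-g}-\sqrt{-g}\,f_{\mathcal L_m}\delta\rho\right]d^4x.\tag{3}$$

**Lemma 1.** *Let $F\neq0$ be a constant, and let a smooth function $\hat Q(\rho)$ satisfy $-2f_Q(\hat Q(\rho),-\rho)=F$. Put $\mathcal E(\rho)=-\frac12F\hat Q-f(\hat Q,-\rho)$. A configuration with $Q=\hat Q(\rho)$ solves the metric, connection and fluid equations if and only if its metric and fluid solve the Einstein–Euler equations of*

$$S_{\rm eff}=\int\sqrt{-g}\left[\tfrac12FR-\mathcal E(\rho)\right]d^4x.\tag{4}$$

*Proof.* On such a configuration $Qf_Q-f=\mathcal E$. The terms containing $d\hat Q/d\rho$ cancel in $d\mathcal E/d\rho$, leaving $d\mathcal E/d\rho=f_{\mathcal L_m}$. The last two terms of (3) are therefore $-\delta(\sqrt{-g}\,\mathcal E)$. By (2), the first is $\frac12F\delta(\sqrt{-g}R)$ plus a divergence. Thus $\delta S=\delta S_{\rm eff}$ for all compactly supported variations, including those of $Y$. ∎

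The lemma needs a connection with the required $Q$. The next theorem supplies one.

**Theorem 1.** *Let $\Sigma$ be a three-manifold admitting a local diffeomorphism into $\mathbb R^3$. Let $g$ be a smooth Lorentzian metric on $\mathbb R\times\Sigma$ with $\partial_t$ timelike, and let $\hat Q$ be any smooth function. Then every compact set has a neighbourhood carrying a smooth flat torsion-free connection with $Q=\hat Q$.*

The proof is in the Appendix. The hypotheses hold for every globally hyperbolic spacetime with a connected, non-compact, orientable Cauchy surface. Indeed, such a spacetime splits as $\mathbb R\times\Sigma$ with $g=-N^2dt^2+g_t$ [20], and such a $\Sigma$ immerses in $\mathbb R^3$ [21]. Combining the theorem with Lemma 1 gives the following.

**Corollary 1.** *Every smooth solution of (4) on such a spacetime is, on each compact region, an exact solution of $f(Q,\mathcal L_m)$ gravity for a suitable connection.*

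This includes $f(Q)$ gravity, for which $\hat Q$ is any constant with $f_Q(\hat Q)\ne0$.

## III. Friedmann Equations for $f(Q,\mathcal L_m)$ Gravity

From now on

$$f=-\frac Q2+\alpha Q^\mu\mathcal L_m+\beta,\qquad Q>0,\qquad \Lambda\equiv-\beta>0,\tag{5}$$

with $\alpha\ne0$, $\mu\ne0$ and $\mu<1$. The fluid has $\rho>0$ and $p=w\rho$, with constant $w\in[0,1]$.

Here $F=1+2\alpha\mu Q^{\mu-1}\rho$. We require $F>0$, so that gravitons have positive kinetic energy. The allowed range of $F$ is then $\mathcal I=(1,\infty)$ if $\alpha\mu>0$, and $\mathcal I=(0,1)$ if $\alpha\mu<0$. Solving for $Q$ gives

$$Q=\left(\frac{2\alpha\mu\rho}{F-1}\right)^{\frac1{1-\mu}},\qquad Qf_Q-f=\Lambda+E,\qquad E=(1-\mu)\alpha Q^\mu\rho.\tag{6}$$

The quantity $E$ has the sign of $\alpha$, and satisfies

$$Q=-2\frac{\partial E}{\partial F}\Big|_\rho=\frac{2\kappa E}{F},\qquad \kappa(F)\equiv\frac{\mu F}{(1-\mu)(F-1)}.\tag{7}$$

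At fixed $F$, $E$ is proportional to the particle density raised to the power $(1+w)/(1-\mu)$. Hence (4) describes GR with vacuum energy $\Lambda$ and a fluid of density $E$ and pressure $KE$, where

$$K=\frac{w+\mu}{1-\mu}=\frac{2n}3-1,\qquad n\equiv\frac{3(1+w)}{2(1-\mu)}.\tag{8}$$

Reference [6] instead inserts $\mathcal L_m=+\rho$ into the metric equations. At constant $F$ those read $FG_{\nu\sigma}=\beta g_{\nu\sigma}+\alpha Q^\mu(T_{\nu\sigma}-\mu\mathcal L_mg_{\nu\sigma})$. For $\mu\neq-1$, that convention gives (8) with $\mu\to-\mu$.

Now let $ds^2=-dt^2+a^2d\mathbf x^2$ and $H=\dot a/a$. Particle conservation gives $\rho\propto a^{-3(1+w)}$, so $E$ and $Q$ are functions of $F$ times $a^{-2n}$. The three symmetric connections have the following nonzero components [10, 11]:

- **A:** $Y^0{}_{00}$ is an arbitrary function of time.
- **B:** $Y^0{}_{00}=b+\dot b/b$ and $Y^i{}_{0j}=Y^i{}_{j0}=b\,\delta^i_j$.
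- **C:** $Y^0{}_{00}=-2H-\dot b/b$ and $Y^0{}_{ij}=a^2b\,\delta_{ij}$.

Connection A, used in [6], has $Q=6H^2$. Connections B and C are regular where $b(t)\ne0$, and for both of them (2) gives $Q=6H^2-3(\dot b+3Hb)$.

Restore a lapse $N$, and put $b=\dot\psi$ on B and $a^2b=1/\dot\psi$ on C. Writing $f=-FQ/2-\Lambda-E$ with $F$ as an auxiliary field, as in [16], gives the reduced Lagrangian

$$-\frac{3Fa\dot a^2}N-Na^3(\Lambda+E)-\frac32\dot F\times\begin{cases}a^3\dot\psi/N&\text{(B)},\\ Na/\dot\psi&\text{(C)}.\end{cases}$$

Varying $N$, $F$ and $\psi$, and then setting $N=1$, we obtain

$$3FH^2\pm\tfrac32b\dot F=\Lambda+E,\tag{9}$$

$$\dot b+3Hb=2H^2-Q/3,\tag{10}$$

$$\dot F=Ja^{-3}\ \ \text{(B)},\qquad \dot F=Ja^{-5}b^{-2}\ \ \text{(C)}.\tag{11}$$

The upper sign refers to B, and $J$ is an integration constant. Varying $a$ and using (9) gives

$$(a^3FH)^{\cdot}=a^3\left[\Lambda+\left(1-\tfrac n3\right)E\right]\ \ \text{(B)},\qquad (aFH)^{\cdot}=\tfrac a3\left[\Lambda+(1-n)E\right]\ \ \text{(C)}.\tag{12}$$

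By time-reparametrization invariance, (12) follows from (9)–(11) where $H\neq0$, and (10)–(12) preserve (9).

**Proposition 1.** *On connection A, this fluid cannot support $a\propto\sinh^{r}\eta t$ or $a\propto\cosh^{r}\eta t$ for any nonzero $r$ and $\eta$.*

*Proof.* On A the constraint is $3FH^2=\Lambda+E$, that is, $Q/2-\Lambda=(1-2\mu)\alpha Q^\mu\rho$. For either scale factor $Q$ is not constant, so $\mu\ne1/2$. Also $\rho\propto|Q-Q_*|^{s}$, with $Q_*=6r^2\eta^2>0$ and $s=3r(1+w)/2\neq0$. Logarithmic differentiation gives

$$\frac1{Q-2\Lambda}=\frac\mu Q+\frac s{Q-Q_*}$$

on an interval. The right side has two distinct poles and the left side has one, a contradiction. ∎

## IV. Cosmological Models

On the other two connections the hyperbolic laws follow from the field equations.

**Theorem 2.** *Fix $F\in\mathcal I$, and put $h=\sqrt{\Lambda/(3F)}$ and $\eta=nh$. Up to time translation and reversal, the solutions on B or C with this constant value of $F$ are*

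$$a=a_*\cosh^{1/n}\eta t\quad(\alpha<0),\qquad a=a_*\sinh^{1/n}\eta t\quad(\alpha>0),\tag{13}$$

*with $a_*$ fixed by the particle number, $Q=6\kappa(H^2-h^2)$, and*

$$b=\frac1{a^3}\left[b_*+2\int_{t_1}^ta^3\left((1-\kappa)H^2+\kappa h^2\right)dt\right].\tag{14}$$

*For any $t_1$ with $a(t_1)>0$, a sufficiently large $b_*$ makes the connection regular for all $t\ge t_1$. For the sine model with $n<3$, it can be made regular for all $t>0$.*

*Proof.* Equation (11) holds with $J=0$. Equation (9) becomes $H^2=h^2+E/(3F)$, with $E\propto a^{-2n}$. Either equation in (12) then becomes $\dot H=-n(H^2-h^2)$.

For $y=a^n$ these say that $\ddot y=\eta^2y$ and that the constant $\dot y^2-\eta^2y^2$ has the sign of $\alpha$. This gives (13). Equation (7) gives $Q$, and integrating (10) gives (14).

The integrand in (14) is positive at late times, so the integral is bounded below, and $b>0$ for large $b_*$. In the sine model the integrand is $O(t^{3/n-2})$ near $t=0$. It is integrable there when $n<3$, so we may take $t_1=0$. ∎

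### A. Model-I: $a\propto\cosh^{1/n}\eta t$

Here $H=h\tanh\eta t$, and the deceleration parameter is

$$q=-1-\dot H/H^2=-1-n\,\operatorname{csch}^2\eta t.\tag{15}$$

The scale factor $\gamma\cosh\gamma t$ of [6] is obtained for $\mu=-(1+3w)/2$ and $\Lambda=3F\gamma^2$. Dust requires $\mu=-1/2$, and radiation requires $\mu=-1$.

Since $q<-1$, this model never decelerates. The transition reported in [6] comes from an expression for $q$ equal to $-1-H^{-2}dH/dz$, whereas $\dot H=-(1+z)H\,dH/dz$. With the correct $\dot H>0$, the equation of state in [6] gives $\omega<-1$ for the positive $\beta$ and $\mu$ chosen there.

### B. Model-II: $a\propto\sinh^{1/n}\eta t$

Let $\Omega\in(0,1)$ be the present value of $E/(\Lambda+E)$. Then

$$H^2=H_0^2\left[1-\Omega+\Omega(1+z)^{2n}\right],\qquad q=-1+n\,\operatorname{sech}^2\eta t.\tag{16}$$

Deceleration gives way to acceleration if and only if $n>1$, at

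$$1+z_{tr}=\left[\frac{1-\Omega}{(n-1)\Omega}\right]^{1/(2n)}.$$

The choice $\mu=-w$ gives exactly the $\Lambda$CDM expansion.

When $2\mu<1+w$, one member of the family is entirely elementary:

$$F=\frac{1+w}{1+w-2\mu},\qquad b=\frac23H,\qquad Q=-2\dot H,\qquad \rho=\frac{Q^{1-\mu}}{\alpha(1+w-2\mu)}.\tag{17}$$

Indeed, this $F$ gives $\kappa=n/3$, hence $Q=-2\dot H$, and then $b=2H/3$ solves (10).

### C. Attractor behaviour

We now allow $J\ne0$. A subscript $1$ denotes a value at $t_1$, and we normalize $a_1=1$.

**Theorem 3.** *Consider data satisfying (9), with $H_1>0$ and $b_1>0$, of either of the following kinds.*

*(i) On B or C, the values $(\rho_1,F_1,b_1,J)$ are sufficiently close to those of a solution in Theorem 2 that has $H>0$ and $b>0$ on $[t_1,\infty)$.*

*(ii) On B, with $\alpha>0$ and $n\le3$, there is an $F_*\in\mathcal I$ such that $J(F_*-F_1)\ge0$, $\kappa(F_1)\le1$, $\kappa(F_*)\le1$ and*

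$$|J|<3m\left|\ln\frac{F_*}{F_1}\right|,\qquad m=\min\left\{F_1H_1,\ \sqrt{\Lambda\min(F_1,F_*)/3}\right\}.\tag{18}$$

*Then the solution exists, with a regular connection, for all $t\ge t_1$, and $F\to F_\infty\in\mathcal I$. With $\ell=\min(2n,3)$ and $E_\infty=\lim a^{2n}E\ne0$,*

$$3F_\infty H^2=\Lambda+E_\infty a^{-2n}+\begin{cases}O(a^{-3-\ell}\ln a)&\text{(B)},\\ O(a^{-5})&\text{(C)}.\end{cases}\tag{19}$$

*In case (i), $(F,H,b)$ stays uniformly close to the reference solution as a function of $a$.*

The error in (19) is $o(a^{-2n})$ for $n<3$ on B and for $n<5/2$ on C. In these ranges the solutions approach the hyperbolic law faster than that law approaches de Sitter space.

Case (ii) includes arbitrarily large data. For $0<\mu<1/2$ it covers all $J\ge0$ and $F_1\ge(1-\mu)/(1-2\mu)$, as is seen by taking $F_*$ large.

*Proof.* Let a prime denote $d/dx$, with $x=\ln a$. Then

$$F'=\dot F/H,\qquad b'+3b=2H-Q/(3H).\tag{20}$$

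*Case (i).* Denote the reference solution by bars. Since $\bar H\to h$ and $\bar b\to2h/3$, both lie between positive constants. Substitute (11) into (9) and take the positive root for $H$. This closes the system (20).

Let the data differ by at most $\delta$, and work in a fixed narrow tube around $(\bar F,\bar b(x))$. For small $\delta$, both $H$ and $b$ lie between positive constants in this tube. Thus $|F'|\le C\delta e^{-3x}$, which gives $|F-\bar F|\le C\delta$.

The variable $b$ enters $H$ only through a term proportional to $J$, so $|H-\bar H|+|Q-\bar Q|\le C\delta$. The damped equation in (20) then gives $|b-\bar b|\le C\delta$. The constants do not depend on $x$, so for small $\delta$ the solution never leaves the tube. As $H$ is bounded, $x\to\infty$ corresponds to $t\to\infty$.

*Case (ii).* By (12), $\Pi=a^3FH$ increases, so $H$ stays positive. By (11), $F$ is monotone. While $F$ lies between $F_1$ and $F_*$,

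$$(\Pi^2)'=2e^{6x}F\left[\Lambda+(1-n/3)E\right]\ge6m^2e^{6x}.\tag{21}$$

Hence $\Pi\ge me^{3x}$ and $|(\ln F)'|=|J|/\Pi\le|J|e^{-3x}/m$. By (18), $F$ never reaches $F_*$.

The equality in (21) also gives $\Pi\le Ce^{3x}$. So $H$ lies between positive constants, $b$ is bounded by (20), and the solution continues for all time.

It remains to check that $b>0$. The function $\kappa$ is monotone on $\mathcal I$, so $\kappa\le1$ throughout. At a first zero of $b$, equations (7), (9) and (10) would give

$$\dot b=\frac2{3F}\left[\Lambda+(1-\kappa)E\right]>0,$$

which is impossible.

*Asymptotics.* On C, both $\dot F$ and $F-F_\infty$ are $O(a^{-5})$, so (9) gives (19).

On B, put $h^2=\Lambda/(3F_\infty)$. From $F-F_\infty=O(a^{-3})$ and (9) we get $H=h+O(a^{-\ell})$. Integrating (20) then yields

$$b=\tfrac23h+O(a^{-\ell}\ln a),\qquad F-F_\infty=-\frac{J}{3h}a^{-3}+O(a^{-3-\ell}).$$

In (9), the terms $3(F-F_\infty)H^2$ and $\frac32b\dot F$ have leading parts $-Jha^{-3}$ and $+Jha^{-3}$. These cancel, leaving (19). ∎

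### D. Inhomogeneous perturbations

**Theorem 4.** *Take a solution in Theorem 2 on connection B, regular on $[t_1,\infty)$. Every linear perturbation for which $\delta F$ is twice continuously differentiable in time, with values in $L^2(\mathbb R^3)$, has $\delta F=0$. The metric and fluid perturbations therefore obey the linearized Einstein–Euler equations, with*

$$c_s^2=K=\frac{2n}3-1.\tag{22}$$

*Conversely, each Fourier mode of those equations extends to a perturbation of the full theory.*

*Proof.* The affine coordinates of B are $e^{\psi}(1,x^i)$. A general variation of the flat connection is generated by $\psi\to\psi+\chi$ and $x^i\to x^i+v^i$. Put $\theta=\partial_iv^i$ and $\Delta=\partial_i\partial_i$. At fixed metric, (2) gives

$$\delta V^0=\dot\theta+3\dot\chi+\frac{\Delta\chi}{a^2b},$$

$$\delta V^i=-\ddot v^i-\Big(b-\frac{\dot b}b\Big)\dot v^i+\frac1{a^2}\Big(\Delta v^i-\partial_i\theta-2\partial_i\chi-\frac{\partial_i\dot\chi}b\Big).$$

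Therefore

$$-a^3\delta Q=A_1\dot\theta+3(a^3\dot\chi)^{\cdot}+A_2\Delta\chi,\tag{23}$$

where $A_1=a^3(3H-b+\dot b/b)$ and $A_2=(a/b)^{\cdot}-2a$.

By (3), the connection equation is linear in $F$. It holds for constant $F$ whatever the metric and connection. Its linearization thus involves only $\delta F$, and integrating (23) by parts gives

$$\partial_i(A_1\delta F)^{\cdot}=0,\qquad 3(a^3\delta\dot F)^{\cdot}+A_2\Delta\delta F=0.\tag{24}$$

As $t\to\infty$ we have $b\to2h/3$ and $\dot b\to0$. Hence $A_1/a^3\to7h/3$ and $A_2/a\to-1/2$, so both are nonzero at late times.

The first equation in (24) and square integrability give $\delta F=c(\mathbf x)/A_1(t)$ at late times. The second then says that $\Delta c$ is a constant multiple of $c$. The Laplacian has no eigenfunctions in $L^2(\mathbb R^3)$, so $c=0$. The second equation is a regular ordinary differential equation for each Fourier mode, so $\delta F=0$ at earlier times as well.

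With $\delta F=0$, the remaining equations are those of (4) to first order. For the converse we need only arrange $\delta Q=(d\hat Q/d\rho)\,\delta\rho$. With $v^i=0$, equation (23) makes this an inhomogeneous linear ordinary differential equation for each mode of $\chi$, which is always solvable. ∎

For Model-II we conclude that

$$0\le c_s^2\le1\iff\tfrac32\le n\le3\iff-w\le\mu\le\tfrac12(1-w).\tag{25}$$

The value $n=1.1$ used in [6] would give a gradient instability in this realization.

There is also a nonlinear consequence. Consider the Einstein–Euler system with positive cosmological constant and pressure $KE$. Data on $\mathbb T^3$ that are sufficiently close, in a high Sobolev norm, to expanding flat FLRW data with $E>0$ have a future causally geodesically complete development. That development stays close to FLRW after rescaling by the expansion. This was proved by Speck for $0<K<1/3$ and by Hadžić and Speck for $K=0$ [22]. Lemma 1 and Corollary 1 transfer it to our theory.

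**Corollary 2.** *For $3/2\le n<2$, the metric and fluid of Model-II are nonlinearly future stable under spatially periodic perturbations that keep $F$ constant. Every smooth perturbed Einstein–Euler spacetime of this kind, lifted to its universal cover, solves the theory (5) on each compact region.*

## V. Energy Conditions

For a perfect fluid the conditions are:

- **Null (NEC):** $\rho+p\ge0$.
- **Weak (WEC):** $\rho\ge0$ and $\rho+p\ge0$.
- **Strong (SEC):** $\rho+p\ge0$ and $\rho+3p\ge0$.
- **Dominant (DEC):** $\rho\ge|p|$.

The matter in both models has $\rho>0$ and $0\le w\le1$, so it satisfies all four at all times.

One may also apply them to the Einstein tensor, through $\rho_{\rm eff}=3H^2$ and $p_{\rm eff}=-2\dot H-3H^2$. On the exact solutions,

$$\rho_{\rm eff}+p_{\rm eff}=\frac{2nE}{3F},\qquad \rho_{\rm eff}-p_{\rm eff}=\frac{2[\Lambda+(1-n/3)E]}F,\qquad \rho_{\rm eff}+3p_{\rm eff}=\frac{2[(n-1)E-\Lambda]}F.$$

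In Model-II, $E$ decreases from $\infty$ to $0$. The effective NEC and WEC always hold, and the effective DEC holds at all times exactly when $n\le3$. The effective SEC fails exactly during acceleration.

In Model-I the effective NEC always fails. The reason is the sign $\alpha<0$, which gives the fluid a negative effective energy. Its homogeneous stability should therefore not be read as freedom from ghosts.

## VI. Summary and Conclusion

The two hyperbolic scale factors are exact solutions of (5) with conserved ordinary matter, and they attract open sets of homogeneous solutions. Such matter cannot support them on the connection with $Q=6H^2$. They belong to a sector that contains every smooth solution of the effective Einstein–Euler system on the compact regions covered by Theorem 1. Table I collects the results.

| Quantity | Model-I | Model-II |
|---|---|---|
| Scale factor | $\cosh^{1/n}\eta t$ | $\sinh^{1/n}\eta t$ |
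| Coupling | $\alpha<0$ | $\alpha>0$ |
| Matter NEC, WEC, DEC, SEC | Satisfied | Satisfied |
| Deceleration to acceleration | Never | Exactly when $n>1$ |
| Homogeneous attractor | Yes | Yes |
| $E>0$ and $0\le c_s^2\le1$ | No | Exactly when $3/2\le n\le3$ |
| Nonlinear stability at constant $F$ | Not claimed | For $3/2\le n<2$ |

*Table I. Properties of the two models, with $n=3(1+w)/[2(1-\mu)]$.*

The results have three limits.

1. The late acceleration is driven by the constant $\beta$, and we have made no fit to data.
2. The connection in Theorem 1 depends on the compact region. Existence on the whole spacetime is left open in general.
3. Some connection perturbations are undetermined at linear order, which reflects the strong coupling found in [18]. We do not claim stability under nonlinear inhomogeneous perturbations in which $F$ varies.

## Appendix: Proof of Theorem 1

We introduce a family of flat connections with a large parameter, solve the leading equation exactly, and remove the remainder with the implicit function theorem. The last step uses the $\mathcal A\mathcal A^*$ method developed for scalar curvature [23].

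**Step 1: a family of connections.** Let $\phi=(\phi^0,\phi^i)$ be a local diffeomorphism into $\mathbb R^4$, with coordinate vector fields $e_0,e_i$. Write $g^{AB}=D\phi^A\cdot D\phi^B$ for $A,B=0,\dots,3$.

Let $Q_0[\phi]$ be the non-metricity scalar of the connection whose coefficients vanish in the chart $\phi$. By (1), it is a smooth function of the point and of the first and second derivatives of $\phi$.

For $\varepsilon\ne0$, take the flat torsion-free connection with affine coordinates $e^{\phi^0/\varepsilon}(1,\phi^i)$. In the chart $\phi$ its nonzero coefficients are $Y^0{}_{00}=1/\varepsilon$ and $Y^i{}_{0j}=Y^i{}_{j0}=\delta^i_j/\varepsilon$. They change $V$ by

$$\varepsilon^{-1}\left(g^{00}e_0+2g^{0i}e_i-4D\phi^0\right)=-\varepsilon^{-1}Z[\phi],\qquad Z[\phi]\equiv g^{00}e_0+2D\phi^0.$$

By (2), this connection has $Q=\hat Q$ if and only if

$$\Phi(\phi,\varepsilon)\equiv\operatorname{div}Z[\phi]+\varepsilon\left(Q_0[\phi]-\hat Q\right)=0.\tag{A1}$$

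This equation is of second order in $\phi$ and is regular at $\varepsilon=0$.

**Step 2: a solution at $\varepsilon=0$.** Choose a relatively compact domain $\mathcal B$ with smooth boundary that contains the given compact set. Let $x^i$ be the components of the local diffeomorphism $\Sigma\to\mathbb R^3$. In the coordinates $(t,x^i)$, the vector field $X=\partial_t/\sqrt{-g}$ is timelike and divergence-free. Consider the Hamilton–Jacobi problem

$$X(u)=3\delta\,Du\cdot Du,\qquad u|_{t=0}=x^1.\tag{A2}$$

For $\delta=0$ the solution is $u=x^1$, and the characteristics are the $t$-lines, which cross $t=0$ transversally. Characteristics depend smoothly on $\delta$. On any fixed compact cylinder, (A2) therefore has a smooth solution for small $\delta>0$, tending to $x^1$ in $C^\infty$ as $\delta\to0$. We take a cylinder that meets $t=0$ and contains $\overline{\mathcal B}$ in its interior.

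The covector $dx^1$ annihilates the timelike vector $\partial_t$, so it is spacelike. For small $\delta$ we thus have $Du\cdot Du>0$, and $W=X-2\delta Du$ is timelike. By (A2),

$$W(u)=\delta\,Du\cdot Du>0.$$

Set $\phi^0=u$, and define $\phi^i$ by $W(\phi^i)=0$ with $\phi^i|_{t=0}=x^i$. For small $\delta$ these functions exist near $\overline{\mathcal B}$, and the $d\phi^i$ are independent. They annihilate $W$ while $d\phi^0$ does not, so $\phi$ is a local diffeomorphism. Moreover $e_0=W/(\delta g^{00})$, so

$$Z[\phi]=W/\delta+2Du=X/\delta.$$

Hence $\Phi(\phi,0)=0$, with $e_0$ timelike and $g^{00}>0$. We now fix $\delta$ and $\phi$.

**Step 3: ellipticity.** Under $\phi^A\to\phi^A+v^A$, the vector $e_0$ changes by $-e_0(v^A)e_A$. The linearization of $\Phi(\cdot,0)$ is therefore

$$\mathcal Av=\operatorname{div}\left[2(D\phi^0\cdot Dv^0)\,e_0+2Dv^0-g^{00}e_0(v^A)\,e_A\right].$$

For a real covector $k=k_Ad\phi^A\ne0$, its principal symbol has components

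$$\sigma_0=2k^0k_0+2\,k\cdot k-g^{00}k_0^2,\qquad \sigma_i=-g^{00}k_0k_i.$$

They cannot all vanish:

- If $k_0=0$, then $k$ annihilates the timelike vector $e_0$, so $\sigma_0=2\,k\cdot k>0$.
- If all $k_i=0$, then $\sigma_0=3g^{00}k_0^2>0$.
- Otherwise some $\sigma_i\ne0$.

Let $\mathcal A^*$ be the formal adjoint for the spacetime volume and the Euclidean product on $\mathbb R^4$. Then $\mathcal A\mathcal A^*$ is a scalar fourth-order operator with symbol $\sum_A\sigma_A^2>0$. It is strongly elliptic on $\overline{\mathcal B}$.

**Step 4: invertibility.** Let

$$\mathcal X=\{\zeta\in C^{4,1/2}(\overline{\mathcal B}):\ \zeta=0\text{ and }d\zeta=0\text{ on }\partial\mathcal B\}.$$

For a strongly elliptic scalar operator with smooth coefficients on a smooth compact domain, the Dirichlet problem is Fredholm of index zero in Hölder spaces [24]. So $\mathcal A\mathcal A^*:\mathcal X\to C^{0,1/2}(\overline{\mathcal B})$ is an isomorphism if it is injective.

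Suppose $\mathcal A\mathcal A^*\zeta=0$ with $\zeta\in\mathcal X$. Integration by parts gives $\mathcal A^*\zeta=0$. One component of this equation is

$$(\mathcal A^*\zeta)_1=-\operatorname{div}\left(g^{00}e_1(\zeta)\,e_0\right)=0.$$

This is a homogeneous linear ordinary differential equation for $e_1(\zeta)$ along the integral curves of $e_0$. Each such curve reaches $\partial\mathcal B$, because $\phi^0$ grows along it at unit rate and is bounded on $\overline{\mathcal B}$. Since $d\zeta=0$ on the boundary, $e_1(\zeta)=0$ everywhere.

Each integral curve of $e_1$ also reaches $\partial\mathcal B$, by the same argument with $\phi^1$. Since $\zeta$ is constant along it and vanishes on the boundary, $\zeta=0$.

**Step 5: conclusion.** The map $(\zeta,\varepsilon)\mapsto\Phi(\phi+\mathcal A^*\zeta,\varepsilon)$ is continuously differentiable from a neighbourhood of the origin in $\mathcal X\times\mathbb R$ to $C^{0,1/2}(\overline{\mathcal B})$. It vanishes at the origin, and its derivative in $\zeta$ there is the isomorphism $\mathcal A\mathcal A^*$. The implicit function theorem gives a zero $\zeta_\varepsilon$ for every small $\varepsilon$, with $\zeta_\varepsilon\to0$ as $\varepsilon\to0$.

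For small $\varepsilon\ne0$, the map $\phi+\mathcal A^*\zeta_\varepsilon$ is still a local diffeomorphism, and the fourth-order equation for $\zeta_\varepsilon$ is still elliptic. Difference quotients and interior Schauder estimates [24] show that $\zeta_\varepsilon$ is smooth in $\mathcal B$. By (A1), the connection of Step 1 built from this map has $Q=\hat Q$ on $\mathcal B$. ∎
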